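\documentclass{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Zbb{\mathbb{Z}}
\def\Qbb{\mathbb{Q}}
\def\Rbb{\mathbb{R}}
\def\Cbb{\mathbb{C}}
\def\Hbb{\mathbb{H}}
\def\Pbb{\mathbb{P}}
\def\Tcal{\mathcal{T}}
\def\Ccal{\mathcal{C}}
\def\Lcal{\mathcal{L}}
\def\Xcal{\mathcal{X}}
\def\gf{\mathfrak{g}}
\def\nf{\mathfrak{n}}
\def\bfr{\mathfrak{b}}
\def\bA{\mathbf{A}}
\def\bB{\mathbf{B}}
\def\bG{\mathbf{G}}
\def\bH{\mathbf{H}}
\def\bJ{\mathbf{J}}
\def\CS{\mathrm{CS}}
\def\SL{\mathrm{SL}}
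\def\PGL{\mathrm{PGL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[The twisted 1-loop form]{The twisted 1-loop form,\\ the Blanchfield pairing and the eta invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The twisted 1-loop conjecture is an equality of two determinants. We strengthen it to a statement about Hermitian forms and prove it for arbitrary ideal triangulations. The inverse of the twisted Neumann--Zagier Hessian is the adjoint twisted Blanchfield pairing. For real solutions on a closed manifold, the signature of the Hessian, corrected by Rogers dilogarithms, is the eta invariant of the adjoint flat bundle up to a constant independent of the solution. Both results come from a formula for the cup product in Ptolemy coordinates.
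\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Thurston's gluing equations describe representations of the fundamental group of an ideally triangulated 3-manifold $M$ by one shape parameter $z_j$ for each tetrahedron \cite{Thu77}. Their exponents form the Neumann--Zagier matrices $\bA$ and $\bB$ \cite{NZ85}. Dimofte and Garoufalidis defined the \emph{1-loop invariant} as a normalized Jacobian determinant of these equations and conjectured that it is the adjoint Reidemeister torsion \cite{DG13}. For an epimorphism $\alpha:\pi_1(M)\to\Zbb$, Garoufalidis and Yoon lifted $\bA$, $\bB$ and the Jacobian to matrices $\bA(t)$, $\bB(t)$ and $\bJ(t)$ of Laurent polynomials. The normalized determinant of $\bJ(t)$ is the \emph{twisted 1-loop invariant} $\tau^\CS(\Tcal,t)$ of the triangulation $\Tcal$.

\begin{conjecture}[\cite{GY21}]\label{conj}
At the geometric solution of a one-cusped hyperbolic 3-manifold, $\tau^\CS(\Tcal,t)$ agrees with the adjoint twisted Alexander polynomial up to a factor $\pm t^k$.
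\end{conjecture}

Yoon rewrote $\tau^\CS(\Tcal,t)$ as a Jacobian of Ptolemy equations and deduced Conjecture~\ref{conj} for the canonical triangulations of once-punctured torus bundles \cite[Thm.~1.3]{Yoo21}. Dunfield, Garoufalidis and Yoon extended this to layered triangulations of fibered manifolds \cite{DGY23}. The untwisted conjecture was recently proved in general by Ming and Wu \cite{MW26}, after earlier work in \cite{Sie17,PW23,GY24}.

All these results compare determinants, although each side carries a Hermitian form. In Chern--Simons theory the form is $\int\tr(a\wedge da)$. Its determinant is the torsion, its inverse is a linking form (the Blanchfield pairing), and its regularized signature is the eta invariant, which gives the phase of the 1-loop term \cite{Wit89,BW91}. For a triangulation the form is the Hessian of \cite{DG13,GY22},
\begin{equation}\label{eqn.H}
\bH(t)=-\bB(t)^{-1}\bA(t)+\diag(z'),\qquad z'_j=\frac1{1-z_j}.
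\end{equation}
We prove that the two sides agree in all three respects.

The \emph{twisted 1-loop form} (Definition~\ref{def.form}) is a linking form on the cokernel of the Ptolemy Jacobian. When $\det\bB(t)\neq0$, it is given by the matrix $\bH(t)^{-1}$ after a rescaling of the generators.

\begin{theorem}\label{thm.main1}
Let $\Tcal$ be an ideal triangulation of a compact oriented 3-manifold $M$ whose boundary is a non-empty union of tori. Let $z$ be a solution of the gluing equations over a field $F\subset\Cbb$, with holonomy $\rho$.
\begin{enumerate}[\rm(a)]
\item If $z$ satisfies the completeness equations, then $\tau^\CS(\Tcal,t)$ is the adjoint twisted Alexander polynomial of $\rho$ up to a factor $\pm t^k$.
\item Suppose that $\alpha$ is non-trivial on every boundary torus, that $\rho(\lambda)\ne1$ for every essential simple closed curve $\lambda\subset\partial M$ with $\alpha(\lambda)=0$, and that $\det\bJ(t)\neq0$. Then the twisted 1-loop form and the adjoint twisted Blanchfield pairing of $\rho$, each taken modulo its radical, are isometric over $F[t^{\pm1}]$.
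\end{enumerate}
For the geometric solution of a hyperbolic manifold, the first hypothesis of {\rm(b)} implies the other two.
\end{theorem}

Part (a) contains Yoon's theorem and Conjecture~\ref{conj}. Its proof is a change of bases of the same kind as in \cite{MW26}, and the main point is part (b). The form is a strictly finer invariant than the polynomial, already for the figure-eight knot (Example~\ref{ex.41}).

To speak of a signature we take real solutions, and to speak of an eta invariant we close up the manifold. Let $Y=M\cup V$ be a closed oriented Riemannian 3-manifold, where $V$ is a disjoint union of balls and solid tori, and let $\Tcal$ be an ideal triangulation of $M$ with $N$ tetrahedra. This covers Dehn fillings as well as ordinary triangulations of $Y$. We call a real solution $z$ \emph{admissible} if its holonomy factors through $\rho_z:\pi_1(Y)\to\PGL_2(\Rbb)$ and sends the core of each solid torus to a matrix whose eigenvalues have different absolute values. We twist by an arbitrary unitary representation $u:\pi_1(Y)\to \mathrm U(n)$. We write $S_z$ for the twisted Hessian, with the filling equations included (Definition~\ref{def.S}), and $\Lcal$ for the Rogers dilogarithm.

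\begin{theorem}\label{thm.main2}
There is a constant $C$, independent of $z$, such that for every admissible solution $z$ the eta invariant of the odd signature operator with coefficients in $\Ad\rho_z\otimes u$ is
\[
\eta(Y,\Ad\rho_z\otimes u)=\Phi(z)+C,\qquad\text{where}\quad \Phi(z)=\sign S_z-\frac{4n}{\pi^2}\sum_{j=1}^N\Lcal(z_j').
\]
\end{theorem}

This is an equality of real numbers. It does not assume that $\rho_z$ is irreducible or that $S_z$ is non-degenerate. For a Dehn filling we do not give a closed formula for $C$, so the theorem computes the relative phases of the flat connections. On a simplicial triangulation the trivial representation determines $C$, and we obtain a finite formula for the adjoint rho invariant of every flat $\PGL_2(\Rbb)$-bundle.

\begin{corollary}\label{cor.rho}
Let $\rho:\pi_1(Y)\to\PGL_2(\Rbb)$ be any representation. Every simplicial triangulation of $Y$ has a real solution $z$ with holonomy $\rho$ and a real solution $w$ with trivial holonomy. For any such $z$ and $w$,
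\[
\eta(Y,\Ad\rho\otimes u)-\eta(Y,u)=\Phi(z)-\Phi(w).
\]
\end{corollary}

Modulo $\frac13\Zbb$ this amounts to Dupont's dilogarithm formula for the Chern--Simons invariant \cite{Dup87}, which we use in the proof. What is new is that the remaining discrete part, the spectral flow, is given by the signature of the Hessian. The compact real form $\mathrm{SU}(2)$ is not treated here.

Several of our tools have earlier sources. The cohomological reading of the linearized gluing equations is due to Siejakowski \cite{Sie17}, and the relation between the gluing and Ptolemy Jacobians to Yoon \cite{Yoo21}. Our basic cochain is the derivative of the natural cocycle of a Ptolemy assignment \cite{GTZ15}. The four-dimensional argument follows the pattern of Wall's non-additivity theorem \cite{Wal69}, and the link between the Rogers dilogarithm and the first Pontryagin class is classical \cite{GM82}.

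Section~\ref{sec.form} defines the forms and computes two examples. Section~\ref{sec.cup} expresses the cup product in Ptolemy coordinates, over any commutative ring and with any twisting. Section~\ref{sec.four} applies this to signatures of 4-manifolds. The results stated above are proved in Section~\ref{sec.proofs}.

\section{The twisted 1-loop form}\label{sec.form}

\subsection{Gluing equations and the Ptolemy Jacobian}\label{sec.glue}
Let $M$ be a compact oriented 3-manifold with an ideal triangulation $\Tcal$, let $\pi=\pi_1(M)$, and let $\widetilde\Tcal$ be the lift of $\Tcal$ to the universal cover. We view $M$ as a union of truncated tetrahedra. The face created by truncating a simplex at a vertex is called a \emph{cap}. We label the vertices of each tetrahedron by $0,1,2,3$ so that the cap at $0$, with its corners in the order $01,02,03$, has the boundary orientation. The pairs of edges $\{01,23\}$, $\{02,13\}$ and $\{03,12\}$ carry the parameters
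\[
z,\qquad z'=\frac1{1-z},\qquad z''=1-\frac1z,
\]
whose logarithmic derivatives are $\zeta=1/z$, $\zeta'=1/(1-z)$ and $\zeta''=1/(z(z-1))$.

A \emph{solution} over a commutative ring $R\ne0$ is a tuple $z\in R^N$ such that all $z_j$ and $1-z_j$ are units and the parameters around each edge have product $1$. It is \emph{complete} if it also satisfies the completeness equations. Developing a solution gives a holonomy $\rho:\pi\to\mathrm{GL}_2(R)/R^\times$ and an equivariant line $Rv_i\subset R^2$ for each vertex $i$ of $\widetilde\Tcal$. On each tetrahedron the Ptolemy coordinates $c_{ij}=\det(v_i,v_j)$ are units, and
\begin{equation}\label{eqn.cross}
z=\frac{c_{02}c_{13}}{c_{03}c_{12}},\qquad z''=\frac{c_{01}c_{23}}{c_{02}c_{13}}.
\end{equation}
By rescaling the vectors and applying $\mathrm{GL}_2(R)$, any one tetrahedron can be put in the \emph{standard position}
\[
v_0=(1,0),\quad v_1=(0,1),\quad v_2=(1,1),\quad v_3=(z,1).
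\]

For a function $x$ on the six unoriented edges of a tetrahedron, put $X=x_{01}+x_{23}$, $X'=x_{02}+x_{13}$, $X''=x_{03}+x_{12}$ and
\begin{equation}\label{eqn.pqr}
q=X'-X'',\qquad r=X-X',\qquad p=\zeta X+\zeta'X'+\zeta''X''=\frac{r+z'q}{z}.
\end{equation}
If $x_{ij}=d\log c_{ij}$, then $q$ and $r$ are the logarithmic derivatives of the monomials \eqref{eqn.cross}, and $p=0$ is the linearized Ptolemy equation.

For an $R[\pi]$-module $U$, let $P^1(U)$ and $P^2(U)$ be the modules of equivariant $U$-valued functions on the edges and on the tetrahedra of $\widetilde\Tcal$. The map $x\mapsto p$ makes $P^*(U)$ a cochain complex.

Now let $\Lambda=F[t^{\pm1}]$, on which $\pi$ acts through $t^\alpha$, and write $\ast$ for transposition followed by $t\mapsto t^{-1}$. After choosing lifts of the edges and the tetrahedra, the twisted gluing equation matrices $\bG,\bG',\bG''$ of \cite{GY21} are characterized by $X=\bG^*x$, $X'=\bG'^*x$ and $X''=\bG''^*x$ for $x\in P^1(\Lambda)$. Put $\bA=\bG-\bG'$, $\bB=\bG''-\bG'$ and
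\[
\bJ=\bG\diag(\zeta)+\bG'\diag(\zeta')+\bG''\diag(\zeta'')=\big(\bA-\bB\diag(z')\big)\diag(z)^{-1}.
\]
Then $r=\bA^*x$, $q=-\bB^*x$ and $p=\bJ^*x$. We also have $\bA\bB^*=\bB\bA^*$ \cite[Thm.~1.2]{GY21}. Indeed,
\begin{equation}\label{eqn.omega}
q\wedge r=-(X\wedge X'+X'\wedge X''+X''\wedge X)
\end{equation}
is a sum over the four faces of $-\sum x_e\wedge x_{e'}$, where $e'$ follows $e$ around the face, and these terms cancel when faces are paired.

\subsection{The invariant and the form}
Suppose that $\partial M$ consists of tori, so that the matrices are square. Choose integer vectors with $f+f'+f''=(1,\dots,1)^T$ and $\bG(1)f+\bG'(1)f'+\bG''(1)f''=(2,\dots,2)^T$; they exist by \cite{Neu92}. The twisted 1-loop invariant of a complete solution is
\[
\tau^\CS(\Tcal,t)=\frac{\det\bJ(t)}{\prod_j\zeta_j^{f_j}{\zeta_j'}^{f_j'}{\zeta_j''}^{f_j''}}.
\]

\begin{definition}\label{def.form}
If $\det\bJ\ne0$, the \emph{twisted 1-loop form} is the pairing on $\Lambda^N/\bJ^*\Lambda^N$ given by
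\[
\Bl^\CS(p,\hat p)=-\hat p^{\,*}\diag(z)\,\bB^*(\bJ^*)^{-1}p\ \in F(t)/\Lambda .
\]
\end{definition}
The matrix in this formula is Hermitian because $\bA\bB^*$ is, so the pairing is well defined and Hermitian. If $\det\bB\neq0$, the matrix equals $\diag(z)\bH^{-1}\diag(z)$.

Let $\gf=\mathfrak{sl}_2$, with the action $\Ad\rho$ and the form $\tr(ab)$. The \emph{adjoint twisted Alexander polynomial} $\tau(\rho,t)$ is the torsion of the chain complex of $M$ with coefficients in $\gf\otimes F(t)$; it is zero if this complex is not acyclic. In the acyclic case the \emph{adjoint twisted Blanchfield pairing} (see \cite{Pow16}) is defined on $H_1(M;\gf\otimes\Lambda)\cong H^2(M,\partial M;\gf\otimes\Lambda)$. We fix its sign by the formula
\begin{equation}\label{eqn.Bl}
\Bl([b],[\hat b])=\int_M a\cup\hat b\ \in F(t)/\Lambda,
\end{equation}
where $a$ is a relative cochain over $F(t)$ with $\delta a=b$.

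\begin{example}\label{ex.41}
The figure-eight knot complement is the once-punctured torus bundle with monodromy $RL$. The equations of \cite[\S4.1]{Yoo21} give
\[
\bA=\begin{pmatrix}1-2t&t-2\\t^2&1\end{pmatrix},\qquad
\bB=\begin{pmatrix}-2t&-2\\2t&2t\end{pmatrix}.
\]
There are two complete solutions $z_1=z_2=(1+\kappa)/2$ over $F=\Qbb(\sqrt{-3})$, where $\kappa=\pm\sqrt{-3}$. Both have $\tau^\CS=(1-t)(t^2-5t+1)$, and
\[
\bH=\frac12\begin{pmatrix}\kappa&1-t^{-1}\\1-t&\kappa\end{pmatrix}.
\]
Modulo its radical, the form lives on $\Lambda/(t^2-5t+1)=F(\sqrt{21})$, and a generator has self-pairing $2\kappa/(t-5+t^{-1})$. An isometry between the two forms would give a solution of $a^2-21b^2=-1$ in $F$. There is none, since $F$ embeds in $\Qbb_7$ and $-1$ is not a square modulo $7$. So the form separates two solutions with the same polynomial.
\end{example}

\subsection{The signature}\label{sec.S}
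Let $Y=M\cup V$ and $u$ be as in Theorem~\ref{thm.main2}, and let $U=\Cbb^n$ with the action $u$. A \emph{corner function} assigns, equivariantly, a vector of $U$ to each edge of each tetrahedron of $\widetilde\Tcal$; no matching between different tetrahedra is required. By \eqref{eqn.pqr} it has an image $(q,r)$ in $H(\Tcal)=P^2(U)\oplus P^2(U)$.

Represent the meridian of a solid torus of $V$ by a closed edge path $\gamma$ in the triangulation of $\partial M$ by caps, and let $y$ be a parallel section of $U$ over that solid torus. Placing $y$ at every corner that lies on the left of $\gamma$ at a vertex of $\gamma$ defines a corner function $x_{\gamma,y}$. This is the twisted row of the filling equation. Let $L_V\subset H(\Tcal)$ be spanned by the images of $P^1(U)$ and of all the $x_{\gamma,y}$.

\begin{definition}\label{def.S}
For a real solution $z$, the \emph{twisted Hessian} is the form
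\[
S_z\big((q,r),(\hat q,\hat r)\big)=\sum_{j=1}^N\langle q_j,\ \hat r_j+z_j'\hat q_j\rangle\qquad\text{on }L_V .
\]
\end{definition}
It is Hermitian by Lemma~\ref{lem.LV} below. In matrices, it is $\bB\diag(z')\bB^*-\bA\bB^*$, evaluated at $u$, with the filling rows appended to $\bA$ and $\bB$. When $q$ is a coordinate on $L_V$, it is the corresponding matrix \eqref{eqn.H}.

We use the Rogers dilogarithm on the whole real line:
\[
\Lcal(x)=-\frac12\int_0^x\Big(\frac{\log|1-y|}{y}+\frac{\log|y|}{1-y}\Big)dy,\qquad
\Lcal(-\infty)=-\frac{\pi^2}6,\quad \Lcal(1)=\frac{\pi^2}6,\quad \Lcal(+\infty)=\frac{\pi^2}3 .
\]

\begin{example}
Triangulate $S^3$ as the join of two squares with vertices $a_i$ and $b_i$, $i\in\Zbb/4$, and let $Y$ be the quotient by the shift $i\mapsto i+1$. We orient this lens space by the labellings $(a_0,a_1,b_k,b_{k+1})$; this is opposite to the orientation of $S^3$ as the boundary of the ball in $\Cbb^2$. Put the lines of angles $i\theta$ and $\phi+i\theta$ at $a_i$ and $b_i$, where $\theta=m\pi/4$ and $m=1,2$. Then $z_k'=1-\sin^2(\phi+k\theta)/\sin^2\theta$. If $x_k$ is the value at the edge $a_0b_k$, then $q_k=2x_k-x_{k-1}-x_{k+1}$, and $S_z=\sum_k(z_k'q_k^2-2x_kq_k)$ for trivial $u$ of rank one.

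For $m=1$ we have $z'=(c,-s,-c,s)$ with $c=\cos2\phi$ and $s=\sin 2\phi$ non-zero. For $m=2$ take $\phi=\pi/4$, so that all $z_k'=\frac12$. In the basis $q=(1,0,-1,0)$, $(0,1,0,-1)$, $(1,-1,1,-1)$ the two forms are
\[
\begin{pmatrix}-2&0&2c\\0&-2&2s\\2c&2s&-2\end{pmatrix}\quad\text{and}\quad\diag(-1,-1,0).
\]
Both have signature $-2$. The dilogarithm sums are $\pi^2/12$ and $\pi^2/3$, so $\Phi=-7/3$ and $\Phi=-10/3$. On the other hand, for a character $\chi$ of order four, $\eta(Y,\chi^{\pm m})-\eta(Y)=1-m(4-m)/2$ \cite{APS2}. The two adjoint eta invariants $\eta(Y,\chi^m)+\eta(Y,\chi^{-m})-\eta(Y)$ therefore also differ by $1$, in agreement with Theorem~\ref{thm.main2}.
\end{example}

\section{The cup product in Ptolemy coordinates}\label{sec.cup}

In this section $z$ is a solution over a commutative ring $R$, and $\gf=\mathfrak{sl}_2(R)$. For a vertex $i$ define $n_i\in\gf$ by $n_i(v)=\det(v_i,v)v_i$, and put $\nf_i=Rn_i$. These lines form a local system $\nf\subset\gf$ on the union of the caps. A cellular cochain with values in $\gf\otimes U$ is \emph{framed} if it takes values in $\nf\otimes U$ on all cells contained in the caps. We write $\Ccal^*(U)$ for the complex of equivariant framed cochains.

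The vertices of each simplex of $\widetilde\Tcal$ are distinct, so closed cells are embedded in the universal cover. We define cup products by an equivariant diagonal approximation carried by the closed cells. Thus the value of a product on a cell depends only on the restrictions of the factors to its closure. Since $\tr(n_i^2)=0$, the product of two framed cochains vanishes on the caps.

\subsection{A single tetrahedron}
Let $l_{ij}$ be the long edge from $i$ to $j$, and let $s^k_{ij}$ be the short edge in the cap at $k$ that runs from $l_{ki}$ to $l_{kj}$. Let $h_{ij}\in\gf$ have eigenvalue $-1$ on $v_i$ and $1$ on $v_j$, and put
\[
\ell_{ij}(a)=\frac{\det(v_i,av_j)}{c_{ij}}\quad(a\in\gf),\qquad m^k_{ij}=\frac{c_{ij}}{c_{ik}c_{kj}}\,n_k .
\]
These objects do not depend on the scaling of the vectors and are $\mathrm{GL}_2(R)$-equivariant. The following facts are checked on the vectors $(1,0)$, $(0,1)$, $(1,1)$.
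\begin{enumerate}[(F1)]
\item The elements $n_i,n_j,h_{ij}$ form a basis of $\gf$, on which $\ell_{ij}$ takes the values $0,0,1$.
\item The elements $m^k_{ij},m^i_{jk},m^j_{ki}$ form a basis of $\gf$, dual to $\ell_{ij},\ell_{jk},\ell_{ki}$.
\item We have $\ell_{ij}(h_{jk})=\ell_{ij}(h_{ki})=-1$, and $\tr(an_i)=\det(v_i,av_i)$ for every $2\times 2$ matrix $a$.
\end{enumerate}
For a function $x$ on the edges, define a framed 1-cochain $\iota(x)$ by
\[
\iota(x)(l_{ij})=x_{ij}h_{ij},\qquad \iota(x)(s^k_{ij})=(x_{ij}-x_{ik}-x_{jk})\,m^k_{ij}.
\]
A framed 2-cocycle on a truncated tetrahedron $\Delta$ that vanishes on the hexagons is a relation $\sum_i b_i=0$, where $b_i\in\nf_i$ is its value on the cap at $i$. By (F2), $b_0$ is arbitrary and determines the other $b_i$. Let $\beta_\Delta$ be the cocycle with $b_0=z(z-1)m^0_{12}$.

\begin{lemma}\label{lem.d}
On $\Delta$ we have $\delta\iota(x)=p\,\beta_\Delta$.
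\end{lemma}
\begin{proof}
The boundary of the hexagon $ijk$ is $l_{ij}+s^j_{ik}+l_{jk}+s^k_{ji}+l_{ki}+s^i_{kj}$. Evaluate $\iota(x)$ on it and apply $\ell_{ij}$. The long edges give $x_{ij}-x_{jk}-x_{ki}$, the edge $s^k_{ji}$ gives the negative of this, and the other two short edges give zero. By symmetry and (F2), $\delta\iota(x)$ vanishes on the hexagons, so it is a multiple of $\beta_\Delta$.

In the standard position $(m^0_{12},m^0_{23},m^0_{31})=(1,z-1,-z)\,n_0$. These three elements add up to zero, so we may add $x_{01}+x_{02}+x_{03}$ to each of their coefficients. The value of $\delta\iota(x)$ on the cap at $0$ is therefore $(X''+(z-1)X-zX')n_0=z(z-1)p\,n_0$.
\end{proof}

\begin{lemma}\label{lem.cup}
There is $k_\Delta\in R$ such that $\int_\Delta\iota(x)\cup\beta_\Delta=zq+k_\Delta p$ for all $x\in R^6$.
\end{lemma}
\begin{proof}
The functional $p:R^6\to R$ is onto, so it suffices to show that the integral is $zq$ when $p=0$. In that case $\iota(x)=\delta\psi$ for a $\gf$-valued 0-cochain $\psi$. On the cap at $i$ it is constant modulo $\nf_i$, so $\dot v_i=\psi v_i$ is well defined. Under the first-order motion $(\dot v_i)$, the logarithmic derivative of $c_{ij}$ is $\ell_{ij}(\delta\psi(l_{ij}))=x_{ij}$. Hence $zq=\dot z$ by \eqref{eqn.cross}. Write $b_i=\beta_in_i$ for the values of $\beta_\Delta$ on the caps. Stokes' formula and (F3) give
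\[
\int_\Delta\iota(x)\cup\beta_\Delta=\int_{\partial\Delta}\psi\cup\beta_\Delta=\sum_i\beta_i\det(v_i,\dot v_i).
\]
Both this sum and $\dot z$ vanish on rescalings of the $v_i$ and on the motions $\dot v_i=av_i$ with $a$ a fixed matrix. So it remains to compare them, in the standard position, for $\dot v_0=\dot v_1=\dot v_2=0$ and $\dot v_3=(1,0)$. There $\dot z=1$ and $\det(v_3,\dot v_3)=-1$. Applying $\ell_{12}$ to $\sum b_i=0$ gives $z(z-1)+\beta_3z(z-1)=0$. Thus $\beta_3=-1$, and the sum is also $1$.
\end{proof}

\subsection{Framed cochains of a 3-manifold}
For $p\in P^2(U)$ put $\iota(p)=\sum_\Delta\beta_\Delta\otimes p(\Delta)$.

\begin{theorem}\label{thm.cup}
For every $R[\pi]$-module $U$, the map $\iota:P^*(U)\to\Ccal^*(U)$ is a quasi-isomorphism, natural in $U$. For every invariant $R$-bilinear pairing $\langle\ ,\ \rangle$ between modules $U$ and $\hat U$, and all $x\in P^1(U)$ and $\hat p\in P^2(\hat U)$, we have
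\begin{equation}\label{eqn.cup}
\int_M\iota(x)\cup\iota(\hat p)=\sum_{j=1}^N\big\langle z_jq_j+k_{\Delta_j}p_j,\ \hat p_j\big\rangle ,
\end{equation}
where $q$ and $p$ are obtained from $x$ by \eqref{eqn.pqr}.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem.d}, $\iota$ is a chain map, and \eqref{eqn.cup} follows from Lemma~\ref{lem.cup} by linearity. Filter both complexes by the skeleta of $\Tcal$. The graded piece of $\Ccal^*$ that belongs to a $d$-simplex consists of the truncated simplex and its caps. It is the tensor product of $U$ with
\begin{equation}\label{eqn.graded}
\nf_0\oplus\dots\oplus\nf_d\longrightarrow\gf\qquad\text{in degrees $d-1$ and $d$}.
\end{equation}
For $d=1$ this map is split injective, with complement $Rh_{01}$, by (F1). For $d=2$ it is an isomorphism by (F2). For $d=3$ it is split surjective, with kernel $R\beta_\Delta$. So $\iota$ is a quasi-isomorphism on each graded piece.
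\end{proof}

\subsection{Torsion}
Suppose that $\partial M$ consists of tori and that $z$ is a complete solution over $\Cbb$. The stabilizer of a vertex $i$ then acts trivially on $\nf_i$, so we can scale the $v_i$ to make the $n_i$ equivariant. As $c_{ij}^2=-\tr(n_in_j)$, each edge $e$ of $\Tcal$ has a number $c_e$, defined up to sign. We base $\Ccal^*(\Cbb(t))$ by $n_i$ on the cells in the caps and by the standard basis of $\gf$ on the other cells. Torsion is normalized so that an isomorphism from degree $1$ to degree $2$ contributes its determinant.

\begin{proposition}\label{prop.tor}
The torsion of $\Ccal^*(\Cbb(t))$ is $\tau^\CS(\Tcal,t^{-1})$ up to a factor $\pm t^k$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm.cup}, the complex is acyclic exactly when $\det\bJ^*\ne0$. Its torsion is then $\det\bJ^*$ times the torsions of the pieces \eqref{eqn.graded}, with their cohomology based by $h_{ij}$ and $\beta_\Delta$. We ignore signs.

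The basis $(n_i,n_j,h_{ij})$ has determinant $c_{ij}^2$, so an edge contributes $c_{ij}^{-2}$. The basis $(n_i,n_j,n_k)$ has determinant $c_{ij}^2\ell_{ij}(n_k)=c_{ij}c_{jk}c_{ki}$, and this is the contribution of a face. A tetrahedron contributes the coefficient of $n_0$ in $\beta_\Delta$ divided by the determinant of $(n_1,n_2,n_3)$, that is,
\[
\frac{c_{12}}{\zeta''c_{01}c_{02}}\cdot\frac1{c_{12}c_{23}c_{13}}=\frac{c_{03}c_{12}}{\zeta''}\prod_{i<j}c_{ij}^{-1}.
\]
Around each edge there are as many faces as tetrahedra, so the products $\prod c_{ij}^{-1}$ cancel the contributions of the faces. By \eqref{eqn.cross},
\[
\frac{c_{01}c_{23}}{\zeta}=\pm\frac{c_{02}c_{13}}{\zeta'}=\pm\frac{c_{03}c_{12}}{\zeta''}.
\]
Raise these three expressions to the powers $f_j,f_j',f_j''$ and multiply over all tetrahedra. This gives $\prod_\Delta c_{03}c_{12}/\zeta''=\pm\prod_ec_e^2\big/\prod_j\zeta_j^{f_j}{\zeta_j'}^{f_j'}{\zeta_j''}^{f_j''}$, and $\prod_e c_e^2$ cancels the contributions of the edges.
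\end{proof}

\section{Signatures of 4-manifolds}\label{sec.four}

In this section the solutions are real and $U=\Cbb^n$ is unitary. The trace form on $\gf=\mathfrak{sl}_2(\Rbb)$ has signature $(2,1)$, so $\gf\otimes U$ has an invariant Hermitian form of signature $(2n,n)$.

\subsection{Maslov indices}
Let $\omega$ be a non-degenerate skew-Hermitian form, and let $L_1,L_2,L_3$ be Lagrangian subspaces. The \emph{Maslov index} $\mu(L_1,L_2,L_3)$ is the signature of the Hermitian form $\omega(y_2,\hat y_3)$ on the space of triples $y_i\in L_i$ with $y_1+y_2+y_3=0$ \cite{Wal69}. It has the following standard properties (see \cite{CLM94}, applied to the real part of $\omega$).
\begin{enumerate}[(M1)]
\item It is alternating, additive under orthogonal sums, and changes sign with $\omega$.
\item For every Lagrangian $L$, $\ \mu(L,L_1,L_2)+\mu(L,L_2,L_3)+\mu(L,L_3,L_1)=\mu(L_1,L_2,L_3)$.
\item For an isotropic subspace $D$, the image $L^D$ of $L\cap D^\perp$ in $D^\perp/D$ is Lagrangian. If $D\subset L_2\cap L_3$, then $\mu(L_1,L_2,L_3)=\mu(L_1^D,L_2^D,L_3^D)$.
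\end{enumerate}

A \emph{vertex scaling} of a simplex is a function on its edges of the form $x_{ij}=s_i+s_j$. In dimension at least two it determines the $s_i$. For a tetrahedron $\Delta$, let $H_\Delta$ be the quotient of $U^6$ by the vertex scalings. It has coordinates $(q,r)$ and the form $\omega=\langle q,\hat r\rangle-\langle r,\hat q\rangle$. By \eqref{eqn.omega}, $\omega$ depends only on the orientation defined by the labelling, and it changes sign with that orientation. A real shape defines the Lagrangian $L_z=\{p=0\}$, which does not depend on the labelling. We use the same notation for direct sums over finitely many tetrahedra, such as $H(\Tcal)$.

For a Lagrangian $L$ in such a sum, the formula of Definition~\ref{def.S} gives a Hermitian form $S_z|_L$. Put
\[
\Phi_L(z)=\sign S_z|_L-\frac{4n}{\pi^2}\sum_\Delta\Lcal(z_\Delta'),\qquad
\nu(z,w)=\operatorname{sgn}(w'-z')+\frac4{\pi^2}\big(\Lcal(z')-\Lcal(w')\big).
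\]

\begin{lemma}\label{lem.maslov}
For any two assignments $z,w$ of real shapes,
\[
\Phi_L(z)-\Phi_L(w)=\mu(L,L_z,L_w)-n\sum_\Delta \nu(z_\Delta,w_\Delta).
\]
The number $\nu(z_\Delta,w_\Delta)$ is unchanged by an even relabelling of $\Delta$, and changes sign under an odd one.
\end{lemma}
\begin{proof}
Let $L_\infty=\{q=0\}$. Each $y\in L$ is uniquely $a+b$ with $a\in L_z$ and $b\in L_\infty$, and $\omega(a,\hat b)=S_z(y,\hat y)$. Hence $\mu(L,L_z,L_\infty)=\sign S_z|_L$. In particular $\mu(L_z,L_w,L_\infty)=n\sum\operatorname{sgn}(w'_\Delta-z'_\Delta)$. The formula now follows from (M2) for $L_z,L_w,L_\infty$.

The form $d\Lcal$ on $\Pbb^1(\Rbb)$ has total integral $\pi^2/2$. It is invariant under $z\mapsto z'$ and changes sign under $z\mapsto1/z$. For $z\neq w$ we therefore have $\nu(z,w)=1-\frac4{\pi^2}\int d\Lcal$, where the integral is over the positively oriented arc from $z$ to $w$. The last assertion follows.
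\end{proof}

\subsection{A single 4-simplex}
Let $\sigma$ be an oriented 4-simplex. Let $L_\sigma$ be the image of the functions on its ten edges in $\bigoplus_{\Delta\subset\partial\sigma}H_\Delta$, where the facets have the boundary orientation.

\begin{lemma}\label{lem.pent}
The subspace $L_\sigma$ is Lagrangian. If $z$ and $w$ are the shapes of two configurations of five distinct points of $\Pbb^1(\Rbb)$, then
\[
\mu(L_\sigma,L_z,L_w)=n\sum_{\Delta\subset\partial\sigma}\nu(z_\Delta,w_\Delta).
\]
\end{lemma}
\begin{proof}
We may take $n=1$. Number the vertices by $\Zbb/5$, and label the $a$-th facet by $(a,a+1,a+3,a+2)$. A 5-cycle is an even permutation, so these labellings all give the boundary orientation or all give its opposite. Both sides of the formula change sign with the orientation, so we may assume the former. Then
\[
z_a=\frac{c_{a,a+3}\,c_{a+1,a+2}}{c_{a,a+2}\,c_{a+1,a+3}},\qquad
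z_az_a''=\frac{c_{a,a+1}\,c_{a+2,a+3}}{c_{a,a+2}\,c_{a+1,a+3}}=z_{a-1}z_{a+1}
\]
as monomials in the $c_{ij}$. Hence $1-z_a=z_{a-1}z_{a+1}$, and $r_a=q_{a-1}-q_a+q_{a+1}$ on $L_\sigma$. The $q_a$ are independent, since $x_{a+1,a+2}$ occurs only in $q_a$. So $L_\sigma$ is the graph of a symmetric matrix, and is Lagrangian. By Lemma~\ref{lem.maslov}, it remains to prove that $\Phi_{L_\sigma}(z)=-7/3$ for every configuration.

With $b_a=z_a/(1-z_a)$ we have $S_z=\sum_a(b_aq_a^2+2q_aq_{a+1})$. Its radical contains the tangent plane to the space of configurations, so its rank is at most $3$. Its restriction to the variables $q_1,q_2,q_3$ is congruent to the diagonal form with entries
\[
b_1,\qquad b_3,\qquad b_2-\frac1{b_1}-\frac1{b_3}=\frac1{b_1b_3}.
\]
Thus the signature is $3$ if $z_1,z_3\in(0,1)$, and $-1$ otherwise. The sum $\sum_a\Lcal(z_a')$ is locally constant, because $2\,d\Lcal(z')=\log|z|\,d\log|1-z|-\log|1-z|\,d\log|z|$ and $1-z_a=z_{a-1}z_{a+1}$. So $\Phi_{L_\sigma}$ depends only on the order of the points on the circle, up to reversal. It is also invariant under rotation of the indices.

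There are twelve such orders. In each of them except $1,3,5,2,4$, after a rotation of the indices, $2$ is next to $3$ and $4$ is next to $5$. Let these two pairs collide. Then $z_1,z_3\to0$ and $z_1',z_3'\to1$, while $z_2',z_4',z_5'$ tend to infinity with the signs of $z_1z_3$, $z_3$ and $z_1$. If $z_1,z_3>0$, the signature is $3$ and the dilogarithm sum is $4\pi^2/3$. Otherwise the signature is $-1$ and the sum is $\pi^2/3$. The remaining order is that of the regular pentagram, for which $z_a=-(1+\sqrt5)/2$ and $\Lcal(z_a')=\Lcal((3-\sqrt5)/2)=\pi^2/15$. Again the signature is $-1$ and the sum is $\pi^2/3$. In every case $\Phi_{L_\sigma}=-7/3$.
\end{proof}

\subsection{Triangulated 4-manifolds}
Let $W$ be a compact oriented smooth 4-manifold with $\partial W=Y=M\cup V$, over which $u$ extends. Here $Y$ may be disconnected.

We first extend $\Tcal$ over $W$. Collapse each component of $V$ to a point. Triangulate the quotient simplicially so that its boundary is a subdivision of $\Tcal$ and no edge joins two vertices of $\Tcal$. Attach to it a collar $\Tcal\times[0,1]$ in which the interval over each vertex is collapsed, with $\Tcal$ on the outer side and its subdivision on the inner side. Triangulate the prisms of this collar in order of increasing dimension, each as a cone on its boundary. Call the result $\Xcal$.

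Truncating $\Xcal$ gives the complement $W^\circ$ in $W$ of finitely many open balls. The caps triangulate $V^\circ$, the union of $V$ and some 3-spheres, and the unpaired tetrahedra form $\Tcal$. The link of each edge is a sphere or a disk. Each edge outside $\Tcal$ has two distinct endpoints, at least one of which is not a vertex of $\Tcal$.

Label the interior tetrahedra arbitrarily, and let $\epsilon(\sigma,\Delta)=\pm1$ be the incidence signs. Let $\mathsf H$ be the sum of the spaces $(H_\Delta,\epsilon(\sigma,\Delta)\omega)$ over all facets of all 4-simplices. It is the orthogonal sum of $H(\Tcal)$ and of two copies of $H_\Delta$, with opposite forms, for each interior $\Delta$. Let $D$ be the sum of the diagonals in these pairs, so that $D^\perp/D=H(\Tcal)$. Put $\mathsf L=\bigoplus_\sigma L_\sigma$.

\begin{lemma}\label{lem.LV}
We have $\mathsf L^D=L_V$. In particular, taking $W=Y\times[0,1]$, the subspace $L_V$ is Lagrangian for every $Y$, $\Tcal$ and $u$.
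\end{lemma}
\begin{proof}
The jump of a corner function across a face of $\Tcal$ is a vertex scaling $s_i+s_j$ of that face. Put $s_i$ on the short edge at $i$, oriented so that the jump is left minus right. This defines a chain $s\in C_1(\partial M;U)$. It vanishes exactly for the functions in $P^1(U)$, and it equals $\gamma\otimes y$ for $x_{\gamma,y}$. Vertex scalings of single tetrahedra have image zero in $H(\Tcal)$, and their chains $s$ span the boundaries in $C_1(\partial M;U)$. Splitting $U$ into characters on each solid torus shows that the $\gamma\otimes y$ span the kernel of $H_1(\partial M;U)\to H_1(V;U)$. Hence $L_V$ is the set of images of the corner functions whose chain $s$ bounds in $V$.

An element of $\mathsf L\cap D^\perp$ comes from functions $x^\sigma$ on the edges of the 4-simplices whose jumps across interior tetrahedra are vertex scalings. These jumps form a 2-chain $\Sigma$ on the interior triangles of $V^\circ$. The sum of the jumps around a triangle of $\Xcal$ is zero if the triangle is interior. For a face of $\Tcal$, it is the jump of the corner function that $(x^\sigma)$ induces on $\Tcal$. Therefore $\partial\Sigma=\pm s$, and $\mathsf L^D\subset L_V$.

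Conversely, take a corner function whose chain $s$ bounds in $V$. After adding vertex scalings, $\pm s=\partial\Sigma$ with $\Sigma$ supported on interior triangles. For an edge $e$ of $\Xcal$, add the coefficients of $\Sigma$ at the two ends of $e$. This gives a relative 1-cycle on the link of $e$. The link is a sphere or a disk, so there are values $x^\sigma(e)$ on its triangles with these jumps. The resulting family $(x^\sigma)$ defines an element of $\mathsf L\cap D^\perp$. The corner function that it induces has the same chain $s$ as the given one, so the two differ by an element of $P^1(U)$. We remove this difference by adding a constant on each link.
\end{proof}

\begin{theorem}\label{thm.four}
Let $z$ and $w$ be admissible solutions whose flat $\PGL_2(\Rbb)$-bundles extend over $W$, and let $\gf_z$ and $\gf_w$ be the adjoint bundles of the extensions. Then
\[
\sign(W;\gf_z\otimes U)-\sign(W;\gf_w\otimes U)=\Phi(w)-\Phi(z).
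\]
\end{theorem}
\begin{proof}
Consider first $z$. It gives a parallel section of the flat $\Pbb^1(\Rbb)$-bundle over $\partial V$, which extends over $V$. Choose parallel sections over the 3-spheres in $V^\circ$ generically. Then the two ends of every edge of $\Xcal$ carry distinct points. So all tetrahedra of $\Xcal$ have shapes, and framed cochains on $W^\circ$ are defined.

\emph{Step 1: passing to framed cochains.} Let $\Ccal^*(W^\circ,M)$ be the complex of framed cochains that vanish on $M$. The cup product gives a form on its second cohomology. There is an exact sequence
\[
H^2(W,\partial W;\gf_z\otimes U)\longrightarrow H^2(\Ccal^*(W^\circ,M))\longrightarrow H^2(V^\circ,\partial V^\circ;\nf\otimes U)\cong H_1(V^\circ;\nf\otimes U).
\]
The last group vanishes for balls and spheres. It vanishes for solid tori too, since by admissibility the core acts on $\nf\otimes U$ without eigenvalues of absolute value one. The first map is thus onto, and it preserves the forms. So the two forms have the same signature.

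\emph{Step 2: the cocycles.} By (F2), every class in $H^2(\Ccal^*(W^\circ,M))$ has a representative $b$ that vanishes on the hexagons. Then $b=\iota(p)$, where $p$ vanishes on $\Tcal$. A truncated 4-simplex $\sigma$ and its caps are contractible, so its second framed cohomology vanishes, and $b|_\sigma=\delta a$ with $a$ framed. By (F1), we can change $a$ by a framed coboundary so that it agrees with some $\iota(x^\sigma)$ on the long edges. Both cochains are closed on the hexagons, so they agree on the short edges too, by (F2).

Thus all classes come from families $(x^\sigma)$ for which $p$ vanishes on $\Tcal$ and takes the same value on the two sides of each interior tetrahedron. Conversely, every such family gives a cocycle. If $\mathsf L_z\subset\mathsf H$ is the sum of all the $L_z$, the condition says that the image $y\in\mathsf L$ of the family lies in $\mathsf L_z+D$.

\emph{Step 3: the form.} By Stokes' formula on each $\sigma$ and Lemma~\ref{lem.cup},
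\[
\int_{W^\circ}b\cup\hat b=\sum_{\sigma,\Delta}\epsilon(\sigma,\Delta)\langle zq+k_\Delta p,\ \hat p\rangle
=\sum_{\sigma,\Delta}\epsilon(\sigma,\Delta)\langle q,\ \hat r+z'\hat q\rangle ,
\]
because the terms with $k_\Delta$ cancel in pairs or vanish. Write $y=y_2+y_3$ with $y_2\in\mathsf L_z$ and $y_3\in D$, and likewise for $\hat y$. The part $\hat y_2$ contributes nothing, and the terms that pair $y_3$ with $\hat y_3$ cancel. What remains is $\omega(y_2,\hat y_3)$. Let $K_z=D\oplus L_z$, where $L_z\subset H(\Tcal)$. This is a Lagrangian, and its second summand lies in $\mathsf L_z$. Therefore
\[
\sign(W;\gf_z\otimes U)=\mu(\mathsf L,\mathsf L_z,K_z).
\]

\emph{Step 4: comparison with $w$.} Two applications of (M2) give
\[
\mu(\mathsf L,\mathsf L_z,K_z)-\mu(\mathsf L,\mathsf L_w,K_w)
=\mu(\mathsf L,\mathsf L_z,\mathsf L_w)-\mu(\mathsf L,K_z,K_w)+\mu(\mathsf L_z,K_z,K_w)+\mu(\mathsf L_z,K_w,\mathsf L_w).
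\]
The last two terms vanish by (M1). Indeed, on $H(\Tcal)$ two of the three Lagrangians coincide, and for an interior $\Delta$ the exchange of the two copies of $H_\Delta$ preserves all three and reverses the form. By Lemma~\ref{lem.pent} the first term on the right is $n\sum_{\Delta\in\Tcal}\nu(z_\Delta,w_\Delta)$, since the interior tetrahedra cancel. By (M3) and Lemma~\ref{lem.LV}, $\mu(\mathsf L,K_z,K_w)=\mu(L_V,L_z,L_w)$. Lemma~\ref{lem.maslov} now gives the result.
\end{proof}

\subsection{Eta invariants}
Consider an oriented Riemannian manifold with representations $\rho$ into $\PGL_2(\Rbb)=\operatorname{Isom}(\Hbb^2)$ and $u$ into $\mathrm U(n)$. Choose an equivariant map $s$ from its universal cover to $\Hbb^2$. It splits the adjoint bundle into a positive part $\gf^+$ and a negative part $\gf^-$. Let $j$ be the involution of $\gf\otimes U$ that is $\pm1$ on $\gf^\pm\otimes U$. Twisting the Hermitian form by $j$ gives a positive metric, for which the adjoint of $d$ is $\pm\star d\,\star$, where $\star=*\otimes j$. The signature operator and the odd signature operator are defined by the formulas of \cite{APS1} with $\star$ in place of $*$; compare \cite{Ati87,BW91}. We denote by $\eta(Y,\Ad\rho\otimes u)$ the eta invariant of the odd signature operator on even forms. For trivial $\rho$ and constant $s$ it equals $\eta(Y,u)$.

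For $\rho$ with values in $\SL_2(\Rbb)$, let $\widehat P_1(Y,\rho)\in\Rbb/\Zbb$ be the Cheeger--Chern--Simons invariant of the flat $\Rbb^2$-bundle for the first Pontryagin polynomial.

\begin{lemma}\label{lem.eta}
\begin{enumerate}[\rm(a)]
\item If $(Y,\rho,u)$ bounds $W$, with a product metric near the boundary, then
\[
\sign(W;\gf\otimes U)=\frac n3\int_Wp_1-\eta(Y,\Ad\rho\otimes u).
\]
In particular, the eta invariant does not depend on $s$.
\item If $\rho$ takes values in $\SL_2(\Rbb)$, then $\eta(Y,\Ad\rho\otimes u)-\eta(Y,u)\equiv\pm16n\widehat P_1(Y,\rho)$ modulo $\Zbb$, with a universal sign.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with the counting argument of \cite{ABP73}. Let $\Omega(g,s)$ be a natural $m$-form that is polynomial in the derivatives of the metric $g$ and of $s$, has $m$ derivatives in each term, and is invariant under $\operatorname{Isom}(\Hbb^2)$. We claim that it does not depend on $s$. Use normal coordinates on the source and on $\Hbb^2$. By Weyl's theorem, $\Omega$ is a combination of contractions in which $m$ source indices are alternated. A Taylor coefficient of $g$ has at least two derivatives and, by its symmetries, at most two alternated indices. A Taylor coefficient of $s$ has at least one derivative and at most one alternated index. Equality must hold throughout, so $s$ enters only through exterior powers of $ds$. Since $\bigwedge^k\Rbb^2$ has no $\mathrm O(2)$-invariants for $k\geq1$, the claim follows.

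(a) Extend $s$ over $W$ as a product near the boundary. The index theorem \cite[Thm.~3.10]{APS1} applies to the signature operator. The passage from the index to the signature in \cite[\S4]{APS1} and \cite[\S2]{APS2} uses only Hodge theory and Poincar\'e duality, and is unchanged with $\star$ in place of $*$. It gives $\sign(W;\gf\otimes U)=\int_W\Omega-\eta$, where $\Omega$ is the local index form of the heat kernel. By the claim, $\Omega$ can be computed locally with $s$ constant. There it is $(2n-n)p_1/3$. Taking $W=Y\times[0,1]$ gives the last assertion.

(b) Join the flat connection $\nabla$ linearly to $\nabla^0=\frac12(\nabla+j\nabla j)$. All these connections preserve the indefinite form, so they give a family of self-adjoint elliptic operators. The derivative of $\eta$ modulo $\Zbb$ is the integral of a local 3-form of the kind considered above \cite[\S1.13]{Gil95}. This form vanishes for constant $s$, where the family is constant, and so it always vanishes. Thus we may use $\nabla^0$.

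For this connection $\gf^-$ is trivial and $\gf^+\otimes\Cbb=\xi^2\oplus\xi^{-2}$, where $\xi$ is the $\mathrm{SO}(2)$-reduction of the flat $\Rbb^2$-bundle given by $s$. So the difference in (b) is, modulo $\Zbb$, the eta invariant of the virtual unitary bundle $E=(\xi^2+\xi^{-2}-2)\otimes U$ of rank zero. As $\Omega_3^{\mathrm{SO}}(B\mathrm U(1)\times B\mathrm U(n))=0$, the bundles $\xi$ and $U$ extend, with connections, over a 4-manifold $Z$ bounded by $Y$. The index theorem gives the value $\int_Z4\operatorname{ch}_2(E)=16n\int_Zc_1(\xi)^2$ modulo $\Zbb$. Finally, $\int_Zc_1(\xi)^2$ differs from $\pm\widehat P_1(Y,\rho)$ by the integral of the transgression form between the two connections. That form is pulled back from a 3-form on $\Hbb^2$, so it is zero.
\end{proof}

\section{Proofs}\label{sec.proofs}

\subsection{Proof of Theorem~\ref{thm.main1}}
Let $\bfr=\nf^\perp$ be the local system of Borel subalgebras on $\partial M$. If $\alpha$ is non-trivial on a torus, then that torus is acyclic with coefficients in $E\otimes F(t)$ for every finite-dimensional local system $E$ over $F$.

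(a) We may take $F=\Cbb$. Suppose first that $\alpha$ is non-trivial on every boundary torus, and consider
\[
0\longrightarrow\Ccal^*(\Cbb(t))\longrightarrow C^*(M;\gf\otimes\Cbb(t))\longrightarrow C^*(\partial M;\gf/\nf\otimes\Cbb(t))\longrightarrow0 .
\]
By completeness, $\bfr/\nf$ and $\gf/\bfr$ are trivial local systems. Choose parallel generators for them that, together with $n_i$, form a basis of $\gf$ of determinant one. The last complex is then a based extension of two copies of $C^*(\partial M;\Cbb(t))$, and so has torsion $\pm t^k$. The middle complex is dual to the twisted chain complex with $t$ replaced by $t^{-1}$, and has torsion $\tau(\rho,t^{-1})$. Proposition~\ref{prop.tor} gives the result.

If $\alpha$ is trivial on a boundary torus, both sides vanish. Indeed, the vertex scaling at that cusp is a non-zero element of $\ker\bJ^*$. Also $n_i$ is an invariant vector on that torus, so $\partial M$ is not acyclic, and by duality neither is $M$.

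(b) The complex $\Ccal^*(F(t))$ is acyclic by Theorem~\ref{thm.cup}. As $\partial M$ is acyclic, so are $M$ and $(M,\partial M)$ with coefficients in $\gf\otimes F(t)$. Products of framed cochains vanish on $\partial M$, so formula \eqref{eqn.Bl}, with $a$ framed, also defines a pairing on $H^2(\Ccal^*(\Lambda))$. By Theorem~\ref{thm.cup} this module is $\Lambda^N/\bJ^*\Lambda^N$. For $b=\iota(p)$ we may take $a=\iota(x)$ with $x=(\bJ^*)^{-1}p$. In \eqref{eqn.cup} the terms with $k_\Delta$ lie in $\Lambda$, and $q=-\bB^*x$. So the pairing is $\Bl^\CS$.

The natural map
\[
\kappa:H^2(M,\partial M;\gf\otimes\Lambda)\longrightarrow H^2(\Ccal^*(\Lambda))
\]
preserves the pairings. It induces an isometry modulo the radicals as soon as its image and the radical of $\Bl^\CS$ together span the target. We now check this.

On a boundary torus, $H^2$ is the module of coinvariants. The curve $\lambda$ acts trivially on $\Lambda$, and $(\Ad\rho(\lambda)-1)\bfr=\nf$ because $\rho(\lambda)\neq1$. Hence $H^2(\partial M;\nf\otimes\Lambda)\to H^2(\partial M;\bfr\otimes\Lambda)$ is zero. So for any cocycle $b\in\Ccal^2(\Lambda)$ there is $a\in C^1(M;\gf\otimes\Lambda)$, with values in $\bfr\otimes\Lambda$ on $\partial M$, such that $b-\delta a$ vanishes on $\partial M$. Then $\delta a$ is framed, and $[b]-[\delta a]$ is in the image of $\kappa$.

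To see that $[\delta a]$ is in the radical, let $\hat b\in\Ccal^2(\Lambda)$ be a cocycle. Write $\delta a=\delta a_0$ and $\hat b=\delta\hat a$ with $a_0,\hat a\in\Ccal^1(F(t))$. Since $\bfr$ is orthogonal to $\nf$,
\[
\int_M(a-a_0)\cup\hat b=-\int_{\partial M}(a-a_0)\cup\hat a=0 .
\]
Thus $\int_Ma_0\cup\hat b=\int_Ma\cup\hat b\in\Lambda$, as required.

Finally, let $z$ be the geometric solution, and let $\alpha$ be non-trivial on every boundary torus. Then $\rho(\lambda)\ne1$ because $\rho$ is faithful. Moreover $\tau(\rho,t)\ne0$ by \cite[Lem.~2.5]{BDHP19}, so $\det\bJ\neq0$ by (a). \qed

\begin{remark}
The kernel and the cokernel of $\kappa$ are subquotients of $H^*(\partial M;\nf\otimes\Lambda)$. For a complete solution they are annihilated by $t^d-1$, where $d>0$ is a value that $\alpha$ takes on every boundary torus. After $t^d-1$ is inverted, $\kappa$ is therefore an isometry of the modules themselves, and $\bJ^*$ is a presentation matrix of the adjoint twisted Alexander module.
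\end{remark}

\subsection{Proof of Theorem~\ref{thm.main2} and Corollary~\ref{cor.rho}}
We use two published results on $\SL_2(\Rbb)$ as a discrete group.
\begin{enumerate}[(i)]
\item (Dupont \cite{Dup87}; see also \cite[Thm.~1.6]{DZ06}.) If $z$ is a real solution on a simplicial triangulation of $Y$ whose holonomy comes from $\rho:\pi_1(Y)\to\SL_2(\Rbb)$, then $\frac1{4\pi^2}\sum_j\Lcal(z_j)\equiv\pm\widehat P_1(Y,\rho)$ modulo $\frac1{24}\Zbb$, with a universal sign. Here $\Lcal(z')\equiv\Lcal(z)\equiv-\Lcal(1/z)$ modulo $\frac{\pi^2}6\Zbb$.
\item (Parry and Sah \cite{PS83}.) The group $H_3(\SL_2(\Rbb);\Zbb)$ is divisible.
\end{enumerate}

On a simplicial triangulation of $Y$, take for $V$ small balls around the vertices. Any representation $\rho$ is the holonomy of a real solution, obtained by choosing generic points of the flat $\Pbb^1(\Rbb)$-bundle over the vertices. This solution is admissible, as there are no solid tori.

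For representations $\rho$ and $\rho'$ put $\Psi(\rho,\rho')=\Phi(z)-\Phi(w)$. Here $z$ and $w$ are admissible solutions with holonomies $\rho$ and $\rho'$, for any common choice of $V$ and $\Tcal$. By Lemma~\ref{lem.maslov}, this number changes sign with the orientation of $Y$. Apply Theorem~\ref{thm.four} to $Y\times[0,1]$, with different choices at the two ends. The signatures are zero, so $\Psi(\rho,\rho')$ does not depend on $V$, $\Tcal$, $z$ or $w$. Computing on a simplicial triangulation gives $\Psi(\rho,\rho')=\Psi(\rho,1)-\Psi(\rho',1)$. Both the theorem and the corollary therefore follow once we show that
\[
\Theta(Y,\rho,u)=\eta(Y,\Ad\rho\otimes u)-\eta(Y,u)-\Psi(\rho,1)
\]
is always zero.

By Theorem~\ref{thm.four} and Lemma~\ref{lem.eta}(a), $\Theta$ vanishes when $(Y,\rho,u)$ bounds. It is additive under disjoint union. Oriented bordism agrees with homology in degree three, so $\Theta$ is a homomorphism
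\[
H_3(\PGL_2(\Rbb)\times\mathrm U(n);\Zbb)\longrightarrow\Rbb,
\]
where the groups are discrete. The map $\SL_2(\Rbb)\to\PGL_2(\Rbb)$ has finite kernel and image of finite index. Hence $\Gamma=\SL_2(\Rbb)\times\mathrm U(n)$ maps onto this homology group rationally, and it suffices to show that $\Theta$ vanishes on $H_3(\Gamma;\Zbb)$.

The signatures in $\Psi$ are integers. So (i) and Lemma~\ref{lem.eta}(b) give $\Theta\equiv c\,\widehat P_1$ modulo $\frac13\Zbb$ on $H_3(\Gamma;\Zbb)$, for a fixed $c\in\{0,\pm32n\}$. Take the lens space $L(m,1)$ with the representation $\Zbb/m\subset\mathrm{SO}(2)$ and trivial $u$. It represents a torsion class, so $\Theta=0$, while $\widehat P_1$ has order $m$. Choosing a large prime $m$ shows that $c=0$. Thus $\Theta$ takes values in $\frac13\Zbb$.

It follows that $\Theta$ vanishes on divisible subgroups. Since $\SL_2(\Rbb)$ is perfect, the K\"unneth formula gives
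\[
H_3(\Gamma)=H_3(\SL_2(\Rbb))\ \oplus\ \big(H_2(\SL_2(\Rbb))\otimes H_1(\mathrm U(n))\big)\ \oplus\ H_3(\mathrm U(n)).
\]
The first summand is divisible by (ii). The second is divisible because every unitary matrix has roots of all orders. The third is represented by triples with trivial $\rho$, for which $\Theta=0$ by definition. Hence $\Theta=0$. \qed

\end{document}
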